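\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p^+}
\newcommand{\pn}{\mathfrak p^-}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
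\newcommand{\V}{\mathcal V}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quantization of double covers by highest weights]
{Quantization of Double Covers of Nilpotent Orbits:
A Proof by Highest Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Brylinski quantized the double cover $\M$ of the nilpotent orbit
attached to a Hermitian symmetric pair of tube type. She obtained an
equivariant star product on $R(\M)$ with parity and a non-degenerate
supertrace. We give a short algebraic proof of this theorem and of
the two theorems on which it rests.

The highest weight vectors of the classical and the quantum algebra
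are drawn from one list of monomials. Both the critical values of the
twisting parameter and the simplicity of the quantum algebra are then
found by counting the roots of a polynomial in that parameter. The
same count gives the associated graded algebra at every parameter.
\end{abstract}

\maketitle

{\footnotesize
{\bf Contents}

\S\ref{s1}. Introduction

\S\ref{s2}. The orbit cover and the operators $\pi^x$

\S\ref{s3}. Highest weight vectors in $R(\M)$ and $\E^\lambda$

\S\ref{s4}. The critical values

\S\ref{s5}. Simplicity of the noncommutative model

\S\ref{s6}. The Dixmier product}

\section{Introduction}\label{s1}

Let $G$ be a simply-connected complex simple Lie group with Lie
algebra $\g$, and let $\M$ be a Galois cover, with group $\cS$, of a
nilpotent coadjoint orbit $\OO$. The regular functions on $\M$ form a
Poisson algebra $\R=R(\M)$, with Euler grading
$\R=\bigoplus_{j\in\frac12\N}\R^j$ and Hamiltonian functions
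$\phi^x\in\R^1$, $x\in\g$. The orbit method calls for a
\emph{noncommutative model} of $\R$. This is a filtered algebra $\E$
with $\gr\E\simeq\R$ as graded Poisson algebras, together with a Lie
algebra homomorphism $\g\to\E_1$ lifting $x\mapsto\phi^x$.

Brylinski \cite{B1} found such a model in the following setting.
Suppose $\g=\pn\oplus\kk\oplus\pp$ is a Hermitian decomposition of
tube type and rank $r$, and put $m=(\dim\pp)/r$. Let $\OO$ be the
orbit of a generic element of $\pn$ and let $\M$ be its universal
cover, so that $\cS=\Z_2$. Let $F$ be the Jordan norm on $\pn$, and
let $\tZ$ be the double cover of $Z=\{F\ne0\}$ defined by $w=\sqrt F$.
For each $\lambda\in\C$, a generalized Verma module realizes $\g$ by
differential operators $\pi^x$ on $\pn$, and so on $\tZ$; see
\eqref{eq:pi}. Let $\E^\lambda$ be the algebra of those differential
operators on $\tZ$ which are $\g$-finite under the commutators
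$[\pi^x,\cdot]$.

We reprove the three main results of \cite{B1}. The first two are
\cite[Theorems 5.1.1 and 6.1.1]{B1}.

\begin{thm}\label{thm:1}
For every $\lambda$, the algebra $\E^\lambda$ carries a natural
$(G\times\cS)$-stable filtration over $\frac12\N$, and there are
equivariant inclusions of graded Poisson algebras
$R(\OO)\subseteq\gr\E^\lambda\subseteq R(\M)$. The symbol of $\pi^x$
is $\phi^x$.
\end{thm}

\begin{thm}\label{thm:2}
The equality $\gr\E^\lambda=R(\M)$ holds exactly for
$\lambda=\frac12\pm\frac1{4m}$.
\end{thm}

At a critical value there is a unique filtered $\g$-linear map
$\bq:\R\to\E^\lambda$ inducing the identity on symbols. The
\emph{Dixmier product} is
$\phi\circ\psi=\bq^{-1}(\bq(\phi)\bq(\psi))$. Let $\T:\R\to\R^0=\C$
be the constant term. Let $\alpha$ act on $\R^j$ by $\ii^{2j}$, where
$\ii=\sqrt{-1}$, and give $\R^j$ the parity of $2j$. The main theorem
\cite[Theorem 8.2.1, Corollaries 8.3.1 and 8.4.1]{B1} is

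\begin{thm}\label{thm:3}
The product $\circ$ is $(G\times\cS)$-invariant and has the following
properties.
\begin{itemize}
\item[\rm(i)] For $\phi\in\R^j$ and $\psi\in\R^k$,
\[
\phi\circ\psi=\sum_{p=0}^{2\min(j,k)}C_p(\phi,\psi),
\qquad C_p(\phi,\psi)\in\R^{j+k-p}.
\]
In particular $(\R,\circ)$ is a filtered superalgebra.
\item[\rm(ii)] The map $\alpha$ is an anti-automorphism for $\circ$.
We have $C_p(\phi,\psi)=(-1)^pC_p(\psi,\phi)$,
$C_0(\phi,\psi)=\phi\psi$ and $C_1(\phi,\psi)=\frac12\{\phi,\psi\}$.
\item[\rm(iii)] The functional $\T$ is a supertrace. The form
$\Q(\phi,\psi)=\T(\phi\circ\psi)$ is invariant, supersymmetric and
non-degenerate, and the spaces $\R^j$ are mutually orthogonal for it.
\item[\rm(iv)] There is a unique graded star product $\star$ on $\R$
which equals $\circ$ at $t=1$. It is strongly invariant:
$\phi^x\star\psi-\psi\star\phi^x=t\{\phi^x,\psi\}$.
\item[\rm(v)] We have
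$\phi^x\circ\psi=\phi^x\psi+\frac12\{\phi^x,\psi\}+\Lambda^x(\psi)$,
where $\Lambda^x$ is $\Q$-adjoint to ordinary multiplication by
$\phi^x$.
\end{itemize}
\end{thm}

As in \cite{B1}, a star product is not required to be bidifferential.

The proof in \cite{B1} passes through twisted differential operators
on a flag variety. It uses normality of $\overline\OO$, cohomology
vanishing, the Borho--Brylinski surjectivity theorem and the skew
field of fractions of a Weyl algebra. The critical values come from
computations with Jordan triple products. Non-degeneracy comes from a
quoted simplicity criterion, which is too strong as printed (see
Remark \ref{rem:sharp}).

There is now also a general theory. Losev \cite{Lo} classified the
quantizations of conical symplectic singularities by means of
$\mathbb Q$-factorial terminalizations. The canonical quantization of
any nilpotent cover is simple by \cite{LMM} and \cite{MM}, where
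infinitesimal characters are computed and maximality is checked type
by type. Etingof and Stryker \cite{ES} relate products satisfying (i)
to traces; see also \cite{B2}.

Our proof needs none of these results. It uses basic highest weight
theory and the classical facts listed in \S\ref{ss:facts}, which are
also used in \cite{B1}. Put $c=2m(1-2\lambda)$. Conjugation by $w^c$
changes $c$ into $-c$, by a short computation (\S\ref{ss:sym}). There
are then three steps.
\begin{enumerate}
\item An operator commuting with $\pp$ is a function on $\tZ$. So
$\E^\lambda$ and $\R$ are both described by monomials, and Theorem
\ref{thm:1} follows (\S\ref{s3}).
\item A monomial containing an odd power $w^b$ is $\g$-finite exactly
at the roots of a polynomial in $c$ of degree $b+1$. The symmetry
supplies $b+1$ roots. This gives Theorem \ref{thm:2}. It also gives
$\gr\E^\lambda$ for all $\lambda$, as asked in \cite[\S1]{B1}
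(\S\ref{s4}).
\item Every non-zero ideal contains a scalar which is the value of an
even polynomial in $c$. A degree count and a Casimir inequality show
that this polynomial has no root at $c=\pm1$. So the model is simple
(\S\ref{s5}), and Theorem \ref{thm:3} follows (\S\ref{s6}).
\end{enumerate}

Several ideas are borrowed. From \cite{B1} we take the filtration,
the anti-automorphisms $\delta$ and $\beta$, the relation
\eqref{eq:dy}, and the deductions of parity from $\beta$ and of
non-degeneracy from simplicity. Step (2) extends the use of a
quadratic polynomial in \cite[Lemma 6.4.3]{B1}. The symmetry is a
known property of Bessel operators \cite[Ch.~XV]{FK}; its case $c=1$
appears in \cite[\S6.5]{B1}, after the critical values have been
found. Lemma \ref{lem:cas} is Wallach's bound \cite{Wa}, proved in
the manner of Parthasarathy \cite{Pa}. The polynomial $B$ of
\S\ref{ss:B} is a value of the contravariant form; see \cite{Wa},
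and \cite{Ka} for the related $b$-functions. The Clebsch--Gordan
argument for (i) is familiar for $\mathfrak{sl}_2$ \cite[\S1]{ES}.
Overrings of primitive quotients of $\U(\mathfrak{sl}_2)$, the rank
one case of \S\ref{s4}, were studied in \cite{McG} and \cite{Sm}.
Whatever we use from this list is proved below.

\section{The orbit cover and the operators $\pi^x$}\label{s2}

\subsection{The tube condition}\label{ss:facts}

The spaces $\pn,\kk,\pp$ are the eigenspaces of $\ad h$ for the
eigenvalues $-1,0,1$, where $h$ spans the center of $\kk$. Let
$K\subset G$ be the connected subgroup with Lie algebra $\kk$; it
acts irreducibly on $\pp$ and on $\pn$. Tube type means that
$2h=[e,\bar e]$ for some $e\in\pp$ and $\bar e\in\pn$. Then
$\OO=G\cdot\bar e$.

Identify $\g$ with $\g^*$ by the invariant form $\pair{\cdot,\cdot}$
for which long roots have square length $2$. Thus
$\phi^x=\pair{x,\cdot}$, and $\cP=S(\pp)$ is the algebra of
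polynomial functions on $\pn$. Put $\nu=\pair{h,\cdot}$ and
$n=\dim\pp=mr$. Choose a Cartan subalgebra in $\kk$ and a positive
system containing the roots of $\pp$. We use the following classical
facts.

\begin{itemize}
\item[(A)] There are mutually orthogonal long roots
$\gamma_1,\dots,\gamma_r$ of $\pp$ whose sum is $2\nu$, and
$\gamma_r$ is the only simple root which is not a root of $\kk$
(Harish-Chandra, Moore \cite{Mo}).
\item[(B)] Up to scalars, the $\kk$-highest weight vectors in $\cP$
are the products of powers of polynomials $F_1,\dots,F_r$, where
$F_i$ has degree $i$ and weight $\gamma_1+\dots+\gamma_i$ (Schmid
\cite{Sch}). The polynomial $F=F_r$ is irreducible and
$K$-semi-invariant, and $Z=\{q\in\pn\mid F(q)\neq0\}$ is the orbit
$K\cdot\bar e$. See also \cite{FK}.
\item[(C)] The universal cover $\M\to\OO$ has degree $2$
\cite[\S6.1 and \S8.4]{CM}.
\end{itemize}

We record two formulas:
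\begin{equation}\label{eq:nu}
\begin{aligned}
\nu([v,z])&=-\pair{v,z}&&(v\in\pn,\ z\in\pp),\\
\tr(\ad x|_{\pp})&=2m\,\nu(x)&&(x\in\kk).
\end{aligned}
\end{equation}
The first is invariance of the form. In the second, both sides are
characters of $\kk$, and they agree at $h$ because $\nu(h)=r/2$.

\subsection{The operators}

We have $R(\tZ)=\cP[w,w^{-1}]$ with $w^2=F$. This ring is graded,
with $\deg\pp=1$ and $\deg w=r/2$. We let $\cS$ act on it by
$w\mapsto-w$. Let $\D$ be the algebra of differential operators on
$\tZ$. For $D\in\D$ and a function $f$, we write $Df$ for the
composite operator and $D(f)$ for the value of $D$ on $f$.

Fix dual bases $z_i$ of $\pp$ and $v_i$ of $\pn$. The $z_i$ are
\'etale coordinates on $\tZ$, so an element of $\D$ is determined by
its values on $\cP$. For $v\in\pn$ and $x\in\kk$, define vector
fields by $\partial^v(z)=\pair{v,z}$ and $\xi^x(z)=[x,z]$, where
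$z\in\pp$. Put $\partial_i=\partial^{v_i}$. Then
\begin{equation}\label{eq:xi}
[\xi^x,\partial^v]=\partial^{[x,v]},\qquad \xi^x(w)=\nu(x)w.
\end{equation}

From now on our parameter is $c=2m(1-2\lambda)$, so that
$2m\lambda=m-\frac c2$. Identify the generalized Verma module
$\U(\g)\otimes_{\U(\kk\oplus\pn)}\C_{2m\lambda\nu}$ with $\cP$.
Commuting $x$ past a product of elements of $\pp$ shows that $x$ acts
by
\begin{equation}\label{eq:pi}
\pi_c^x=
\begin{cases}
x&x\in\pp,\\[2pt]
\xi^x+(m-\frac c2)\nu(x)&x\in\kk,\\[2pt]
\frac12\sum_i\xi^{[x,z_i]}\partial_i-(m-\frac c2)\partial^x&x\in\pn.
\end{cases}
\end{equation}
These are the operators of \cite[\S4.3]{B1}. They define a
homomorphism $\pi_c:\U(\g)\to\D$, whose image we call $\B(c)$. We
write $\E(c)=\E^\lambda$ for the $\g$-finite part of $\D$ under
$[\pi_c^x,\cdot]$. It is an algebra, and
$\cP\subset\B(c)\subseteq\E(c)$.

\subsection{The symmetry $c\mapsto-c$}\label{ss:sym}

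Let $\delta$ be the anti-automorphism of $\D$ obtained by composing
the formal transpose with the automorphism
$(q,w)\mapsto(-q,\ii^rw)$ of $\tZ$. Thus
\[
\delta(z_i)=-z_i,\qquad\delta(w)=\ii^rw,\qquad
\delta(\partial_i)=\partial_i.
\]

\begin{prop}\label{prop:sym}
Let $x\in\g$. Then
\begin{itemize}
\item[\rm(i)] $\pi^x_c\,w^c=w^c\,\pi^x_{-c}$ for $c\in\Z$;
\item[\rm(ii)] $\delta(\pi_c^x)=-\pi^x_{-c}$ for $c\in\C$, and so
$\delta(\E(c))=\E(-c)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $x\in\pn$ and $z\in\pp$. Since $\pp$ is abelian, \eqref{eq:nu}
gives
\[
\sum_i\pair{z,[[x,z_i],v_i]}
=-\sum_i\pair{[[x,z],z_i],v_i}
=-2m\,\nu([x,z])=2m\pair{x,z}.
\]
So $\sum_i[[x,z_i],v_i]=2mx$. By \eqref{eq:xi} we can therefore
reorder \eqref{eq:pi} as
\begin{equation}\label{eq:pi2}
\pi_c^x=\tfrac12\sum_i\partial_i\,\xi^{[x,z_i]}+\tfrac c2\,\partial^x
\qquad(x\in\pn).
\end{equation}

(i) We have $\xi^{[x,z_i]}(w^c)=-c\pair{x,z_i}w^c$. So \eqref{eq:pi2}
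shows that $\pi_c(\pn)$ kills the function $w^c$. Also $\pi_c(\kk)$
acts on this function by the character $(m+\frac c2)\nu$. By the
universal property of the generalized Verma module, $f\mapsto w^cf$
is a $\g$-map from $(\cP,\pi_{-c})$ to $(R(\tZ),\pi_c)$. The two
operators in (i) thus agree on $\cP$, and so they are equal.

(ii) The case $x\in\pp$ is clear. For $x\in\kk$ we have
$\xi^x=\sum_j[x,z_j]\partial_j$, so
$\delta(\xi^x)=-\xi^x-2m\nu(x)$ by \eqref{eq:nu}. This gives the
claim for $\kk$. For $x\in\pn$, applying $\delta$ to \eqref{eq:pi}
now gives
\[
-\tfrac12\sum_i\partial_i\,\xi^{[x,z_i]}+m\partial^x
-(m-\tfrac c2)\partial^x,
\]
which is $-\pi^x_{-c}$ by \eqref{eq:pi2}.
\end{proof}

\section{Highest weight vectors in $R(\M)$ and $\E^\lambda$}\label{s3}

\subsection{Monomials}

By a \emph{monomial} we mean a function
\[
f=F_1^{a_1}\cdots F_{r-1}^{a_{r-1}}w^b,\qquad a_i,b\in\N.
\]
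We write $b=b(f)$. The weight of $f$ for the action $\xi$ is
$\mu=\sum n_i\gamma_i$, where $n_i=a_i+\dots+a_{r-1}+b/2$. It
determines $f$, and
\[
\pair{\mu,\gamma_r}=b,\qquad \mu(h)=\textstyle\sum n_i=\deg f.
\]
Fix a root vector $y\in\pn$ for the root $-\gamma_r$.

\begin{lem}\label{lem:hw}
Let $\V$ be a $\g$-module whose space of $\pp$-invariants is
$R(\tZ)$, with $\kk$ acting there by $\xi$. A monomial $f$ is
$\g$-finite if and only if $y^{b(f)+1}\cdot f=0$. The $\g$-finite
part of $\V$ is the direct sum of the modules generated by these
monomials.

The summands are irreducible, self-dual and pairwise non-isomorphic.
The largest eigenvalue of $h$ on the one generated by $f$ is
$\deg f$.
\end{lem}

\begin{proof}
A highest weight vector of $\V$ lies in $R(\tZ)$. Each of its two
$\cS$-components is moved into $\cP$ by a power of $w$. So by (B)
each is a multiple of a monomial, except that $b$ may be negative.
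Since the weight determines $b$, only one component is non-zero.

A highest weight vector of weight $\mu$ generates a
finite-dimensional module if and only if, for each simple root
$\gamma$, the number $k=\mu(\gamma^\vee)$ lies in $\N$ and the vector
is killed by the $(k+1)$st power of the root vector for $-\gamma$
\cite[\S21.4]{Hu}. The module is then irreducible. For the simple
roots of $\kk$ the condition holds because $R(\tZ)$ is $\kk$-finite.
For $\gamma_r$ it says that $b\ge0$ and $y^{b+1}\cdot f=0$.

Complete reducibility gives the direct sum. The product of the
reflections in $\gamma_1,\dots,\gamma_r$ sends $\mu$ to $-\mu$, which
gives self-duality. The largest eigenvalue of $h$ is $\mu(h)$.
\end{proof}

The lemma applies to $\D$, since an operator commuting with all the
$z_i$ is a function. Writing $E_f$ for the module generated by $f$,
we get
\begin{equation}\label{eq:E}
\E(c)=\bigoplus_{\text{monomials }f\in\E(c)}E_f .
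\end{equation}

\subsection{Symbols and the cover $\M$}

Let $\A=R(\tZ\times\pp)=R(\tZ)[p_1,\dots,p_n]$, where
$p=\sum p_iz_i$ is the variable in $\pp$. Give $\A$ the canonical
Poisson bracket, with $\{p_i,z_j\}=\delta_{ij}$. Extend the grading
of $R(\tZ)$ to $\A$ by $\deg p_i=0$.

For $j\in\frac12\Z$, let $\D_j$ be the span of the operators
$f\partial^I$, with $I$ any multi-index and $f$ homogeneous of degree
at most $j$. Define $\sigma_j:\D_j\to\A^j$ by keeping the terms of
degree $j$ and replacing $\partial_i$ by $p_i$. Its kernel is
$\D_{j-1/2}$. Differentiating a coefficient lowers its degree by one.
So the Leibniz rule gives, for $D\in\D_j$ and $D'\in\D_k$,
\begin{equation}\label{eq:symb}
\sigma_{j+k}(DD')=\sigma_j(D)\sigma_k(D'),\qquad
\sigma_{j+k-1}([D,D'])=\{\sigma_j(D),\sigma_k(D')\}.
\end{equation}
By \eqref{eq:pi}, $\pi_c^x$ lies in $\D_1$. In the three cases its
symbol at $(q,p)$ is $\pair{x,q}$, $\pair{[x,p],q}$ and
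$\frac12\pair{[[x,p],p],q}$. Hence for all $x\in\g$,
\begin{equation}\label{eq:mom}
\sigma_1(\pi_c^x)=\pair{x,\exp(\ad p)q}.
\end{equation}

\begin{prop}\label{prop:R}
There is an $\cS$-equivariant embedding $\R\subset\A$ of graded
Poisson algebras under which $\phi^x=\sigma_1(\pi^x_c)$. Every
monomial $f$ lies in $\R$ and generates an irreducible $\g$-module
$L_f\subseteq\R^{\deg f}$. Moreover
\[
\R=\bigoplus_fL_f,\qquad R(\OO)=\bigoplus_{b(f)\text{ even}}L_f .
\]
\end{prop}

\begin{proof}
Consider the map
\[
Z\times\pp\to\OO,\qquad
(q,p)\mapsto\exp(\ad p)q=q+[p,q]+\tfrac12[p,[p,q]].
\]
By (B), each $q\in Z$ belongs to an $\mathfrak{sl}_2$-triple with
semisimple element $2h$. So $\ad q$ is injective on $\pp$, and
$\dim\OO=\dim\g-\dim\kk=2n$. Our map is therefore an injection
between smooth irreducible varieties of equal dimension, and hence an
open embedding.

The part of $\M$ above it is a connected \'etale double cover of
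$Z\times\pp$. The ring $R(Z\times\pp)$ is factorial, so this cover is
obtained by extracting the square root of a unit. The units are the
scalar multiples of the powers of $F$. Thus the cover is
$\tZ\times\pp$, and restriction embeds $\R$ in $\A$.

We have $\phi^x=\sigma_1(\pi_c^x)$ by \eqref{eq:mom}. The two Poisson
brackets agree on these functions by \eqref{eq:symb}, and so do the
two Euler derivations. They agree everywhere because the $d\phi^x$
span the cotangent spaces of $\M$.

Now $\cP\subset\R$, and $w\in\R$ because $w^2\in\R$ and $\M$ is
smooth, hence normal. So $\R$ contains all monomials. Also $\R$ is
$\g$-finite. It remains to apply Lemma \ref{lem:hw} to the action
$\{\phi^x,\cdot\}$ on $\A$, and to take $\cS$-invariants.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{ss:pf1}

Put $\E(c)_j=\E(c)\cap\D_j$. By \eqref{eq:symb}, $\D_j$ is
$\g$-stable and $\sigma_j$ is $\g$-linear; both are compatible with
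$\cS$. As \eqref{eq:E} is multiplicity-free, $\E(c)_j$ is the sum of
the $E_f$ with $\deg f\le j$. In particular it is zero for $j<0$.

The map $\sigma_{\deg f}$ sends $f$ to $f$, and so it maps $E_f$
isomorphically onto $L_f$. Therefore
\begin{equation}\label{eq:gr}
\gr\E(c)=\bigoplus_{\text{monomials }f\in\E(c)}L_f\subseteq\R .
\end{equation}
This contains $R(\OO)$, because the monomials with $b$ even lie in
$\cP$. \qed

\begin{remark}
The same argument shows that $\E(c)^{\cS}=\B(c)$, filtered by the
images of the spaces $\U_j(\g)$. The uniqueness statements in
\cite[Theorem 5.1.1]{B1} follow as well. If the associated graded
ring is a domain, an $\cS$-anti-invariant element $D$ has half the
degree of $D^2\in\B(c)$, and $D^2$ determines its symbol up to sign.
The sign is common to all such $D$, since their pairwise products lie
in $\B(c)$.
\end{remark}

\section{The critical values}\label{s4}

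\subsection{The $\g$-finite monomials}

By \eqref{eq:gr}, only the monomials with $b$ odd remain to be
examined.

\begin{thm}\label{thm:crit}
Let $f$ be a monomial with $b=b(f)$ odd. Then $f\in\E(c)$ if and only
if $c\in\{\pm1,\pm3,\dots,\pm b\}$.
\end{thm}

Thus $\E(c)$ contains all monomials exactly when $c=\pm1$, that is,
when $\lambda=\frac12\mp\frac1{4m}$. This is Theorem \ref{thm:2}.
More generally, \eqref{eq:gr} gives

\begin{cor}
If $c=\pm k$ with $k$ an odd positive integer, then
$\gr\E(c)=R(\OO)\oplus R(\OO)L_{w^k}$. For all other $c$ we have
$\gr\E(c)=R(\OO)$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:crit}}

Since $\gamma_r$ is long, $[[y,z],y]=2\pair{y,z}y$ for all $z\in\pp$.
Indeed, if $z$ is a root vector for $\gamma_r$ this is a relation in
$\mathfrak{sl}_2$, and for the other root vectors both sides vanish.
So \eqref{eq:xi} and \eqref{eq:pi} give
\begin{equation}\label{eq:dy}
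[\pi_c^y,\partial^y]=\tfrac12\sum_i\partial^{[[y,z_i],y]}\partial_i
=(\partial^y)^2 .
\end{equation}
Let $k\in\N$. By Proposition \ref{prop:sym}(i),
$[\pi_k^y,w^k]=w^k(\pi_{-k}^y-\pi_k^y)=-kw^k\partial^y$. With
\eqref{eq:dy} this yields
\[
[\pi_k^y,w^k(\partial^y)^j]=(j-k)\,w^k(\partial^y)^{j+1}.
\]
Hence $(\ad\pi_k^y)^{k+1}w^k=0$, and $w^k\in\E(k)$ by Lemma
\ref{lem:hw}. Applying $\delta$ gives $w^k\in\E(-k)$. If $k$ is odd
and $k\le b$, then $f\in\cP w^k$, and so $f\in\E(\pm k)$.

We have found $b+1$ roots of the $\D$-valued polynomial
\[
c\longmapsto(\ad\pi_c^y)^{b+1}f .
\]
As $\pi^y_c=\pi_0^y+\frac c2\partial^y$, its degree is at most $b+1$,
and the coefficient of $c^{b+1}$ is the function
$2^{-b-1}(\partial^y)^{b+1}(f)$. By Lemma \ref{lem:hw}, we are done
once we show that this function is not zero.

Since $\gamma_r$ is simple, $y$ commutes with the positive root
vectors of $\kk$. So $\partial^y$ sends a $\kk$-highest weight vector
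of weight $\mu$ either to zero or to one of weight $\mu-\gamma_r$.
By (B), this forces $\partial^y(F_i)=0$ for $i<r$ and
$(\partial^y)^2(F)=0$. On the other hand $\partial^y(F)\ne0$, because
$\{v\mid\partial^v(F)=0\}$ is a proper $K$-submodule of $\pn$. Hence
\[
(\partial^y)^{b+1}(f)=
\tfrac b2\left(\tfrac b2-1\right)\cdots\left(\tfrac b2-b\right)
\left(\frac{\partial^y(F)}{F}\right)^{b+1}f .
\]
This is non-zero since $b$ is odd. \qed

\begin{example}
For $\g=\mathfrak{sl}(2,\C)$ we have $m=1$, $F=z=w^2$ and
$\pi_c^{\bar e}=-z\partial_z^2-(1-\frac c2)\partial_z$. Then
$\pi_1^{\bar e}=-\frac14\partial_w^2$, and $\E(1)$ is the Weyl
algebra $\C[w,\partial_w]$.
\end{example}

\section{Simplicity of the noncommutative model}\label{s5}

\subsection{Simplicity theorem}

\begin{thm}\label{thm:simple}
Suppose $c\notin(-\infty,-2]\cup[2,\infty)$. Then $\E(c)$ and $\B(c)$
are simple rings.
\end{thm}

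We prove this in \S\ref{ss:pfs}, after two lemmas.

\begin{lem}\label{lem:cas}
If the module $(\cP,\pi_c)$ is reducible, then $c\in[2,\infty)$.
\end{lem}

\begin{proof}
A non-zero proper submodule is graded and does not contain $1$. Its
component of least degree is $\kk$-stable and is killed by $\pn$.
This component contains a monomial $f\ne1$, of $\xi$-weight
$\mu=\sum n_i\gamma_i$ with $n_i\in\N$.

Change the positive system by replacing $\pp$ with $\pn$. Then $1$
and $f$ are both highest weight vectors, of weights $(m-\frac c2)\nu$
and $\mu+(m-\frac c2)\nu$. By \eqref{eq:nu}, the new half-sum of
positive roots is $\rho_\kk-m\nu$, where $\rho_\kk$ is the half-sum
for $\kk$. The Casimir operator is a scalar on $\cP$, so
$\rho_\kk-\frac c2\nu$ and $\mu+\rho_\kk-\frac c2\nu$ have the same
square length. As $\mu$ is $\kk$-dominant, this gives
\[
c\sum n_i=c\pair{\mu,\nu}=\pair{\mu,\mu}+2\pair{\mu,\rho_\kk}
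\ge2\sum n_i^2\ge2\sum n_i>0. \qedhere
\]
\end{proof}

\subsection{The polynomial $B$}\label{ss:B}

Choose a maximal compact subgroup $U\subset G$ whose Lie algebra
contains $\ii h$. Let $u\mapsto u^*$ be the conjugate-linear
anti-involution of $\U(\g)$ which is $-1$ on that Lie algebra. It
fixes $h$ and exchanges $\pp$ with $\pn$, and $\pair{x,x^*}>0$ for
$0\neq x\in\g$.

For $u\in\U(\g)$, let $\eps_u(c)$ be the constant term of
$\pi_c(u)(1)\in\cP$. It is a polynomial in $c$. Fix $N\ge1$ and put
\[
H=F^N\in\U(\pp),\qquad d=rN,\qquad B(c)=\eps_{H^*H}(c).
\]

\begin{lem}\label{lem:B}
The polynomial $B$ has degree $d$, and its roots lie in $[2,\infty)$.
It divides $\eps_u$ for every $u$ in the two-sided ideal of $\U(\g)$
generated by $H$.
\end{lem}

\begin{proof}
By \eqref{eq:pi}, the top term of $\pi_c(H^*)$ in $c$ is
$(c/2)^dH^*(\partial)$. Choose the bases so that $v_i=z_i^*$, and
write $H=\sum H_Iz^I$. Then $H^*(\partial)(H)=\sum I!\,|H_I|^2>0$.
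So $\deg B=d$.

Next let $u=u'Hu''$. Write $\pi_c(u'')(1)=\sum_kc^kf_k$ with
$f_k\in\cP$. Then $\eps_u=\sum_kc^k\eps_{u'f_kH}$, so we may assume
$u''=1$. We have $\U(\g)=S(\pp)S(\pn)\U(\kk)$. A factor in $\U(\kk)$
multiplies the vector $H$ by a polynomial in $c$, and a factor in
$S(\pp)$ contributes only its constant term. So we may assume
$u'\in S(\pn)$.

The pairing $(u',f)\mapsto\eps_{u'f}$ of $S(\pn)$ with $\cP$ is
$K$-invariant. Hence $\eps_{u'H}$ depends only on the isotypic
component of $u'$ of type dual to $\C H$. Now $S(\pn)$ is the graded
dual of $\cP$, so it is multiplicity-free by (B). That component is
therefore a multiple of $H^*$, and $\eps_{u'H}$ is a multiple of $B$.

Finally, suppose $B(c)=0$. Then every element of the submodule of
$(\cP,\pi_c)$ generated by $H$ has constant term zero. So
$c\in[2,\infty)$ by Lemma \ref{lem:cas}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simple}}\label{ss:pfs}

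Let $J$ be a non-zero two-sided ideal in $\E(c)$ or in $\B(c)$. It is
a $\g$-submodule of \eqref{eq:E}, so it contains a monomial $f$, and
hence $f^2\in\cP$. Thus $J\cap\cP$ is a non-zero $K$-stable ideal of
$\cP$. Its zero set misses the dense orbit $Z$. By the
Nullstellensatz, $J$ contains $H=F^N$ for some $N\geq1$. Put
\[
\Omega=\int_U\Ad(g)(H^*H)\,dg\ \in\ \U_{2d}(\g).
\]
This element is central and lies in the ideal generated by $H$. It
acts on the generalized Verma module by a scalar, so
$\pi_c(\Omega)=\eps_\Omega(c)$. This scalar lies in $J$, and we must
show that it is non-zero. To do so we let $c$ vary.

First, $\eps_\Omega$ has degree exactly $2d$. For $u\in\U_k(\g)$ we
have $\deg\eps_u\le k$, and the coefficient of $c^k$ is the value at
$-h/2$ of the symbol of $u$ in $S^k(\g)$. This is immediate on PBW
monomials taken in the order $\pp,\kk,\pn$. Since
$(g^{-1}h)^*=g^{-1}h$ for $g\in U$, the coefficient of $c^{2d}$ in
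$\eps_\Omega$ is
\[
4^{-d}\int_U|H(g^{-1}h)|^2\,dg .
\]
It is positive, because $U$ is Zariski dense in $G$ and $H$ takes the
value $H(\bar e)\neq0$ at $\exp(\ad\bar e)h=h+\bar e$.

Second, $\eps_\Omega$ is even. Indeed Proposition \ref{prop:sym}(i)
gives $\eps_\Omega(c)=\eps_\Omega(-c)$ for all integers $c$.

By Lemma \ref{lem:B}, $\eps_\Omega(c)$ is now divisible by both
$B(c)$ and $B(-c)$. These have degree $d$ and have no common root.
Hence $\eps_\Omega(c)$ is a non-zero constant times $B(c)B(-c)$. All
its roots therefore lie in $(-\infty,-2]\cup[2,\infty)$. \qed

\begin{remark}\label{rem:sharp}
The bound $2$ is sharp. By Proposition \ref{prop:sym}(i), $\cP/F\cP$
is a $\B(2)$-module. It is killed by $F$, so $\B(2)$ is not simple.
Here $2\lambda=1-\frac1m$, which is not an integer if $m>1$. So the
criterion quoted in \cite[Proposition 3.2.2]{B1}, which would make
$\B(c)$ simple whenever $2\lambda\notin\Z\setminus\{1\}$, does not
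hold as printed. Theorem \ref{thm:simple} confirms the conclusion
drawn from it at the critical values.
\end{remark}

\section{The Dixmier product}\label{s6}

\subsection{The quantization map}

Let $\E=\E(1)$. By \S\ref{ss:pf1} and Theorem \ref{thm:crit}, there
is a unique $\g$-isomorphism $\bq:\R\to\E$ which fixes every
monomial. For each $j$, the map $\sigma_j\bq$ is the projection of
$\R^{\le j}$ onto $\R^j$. No other $\g$-map has this property, by
multiplicity one. So $\bq$ is the map of \S\ref{s1}.

Conjugation by $w$ is a $\g$-linear algebra isomorphism
$\E(-1)\to\E(1)$ fixing the monomials. Hence the two critical values
give the same product $\circ$.

\subsection{Proof of Theorem \ref{thm:3}}

The locally finite derivations $[\pi_1^x,\cdot]$ integrate to an
action of $G$ on $\E$ by automorphisms, commuting with $\cS$. The
generator of $\cS$ acts by $(-1)^{b(f)}$ on both $L_f$ and $E_f$. So
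$\bq$ is $(G\times\cS)$-equivariant, and $\circ$ and $\Q$ are
invariant.

(i) Let $L\subseteq\R^j$, $L'\subseteq\R^k$ and $L''\subseteq\R^l$ be
irreducible submodules such that $L\circ L'$ has a non-zero component
in $L''$. Then $L''$ occurs in $L\otimes L'$. By self-duality, each
of the three modules occurs in the tensor product of the other two.
The largest eigenvalues of $h$ on them are $j$, $k$ and $l$, by Lemma
\ref{lem:hw}. So $|j-k|\le l\le j+k$. Also $j+k-l\in\Z$, since the
eigenvalues of $h$ on an irreducible module differ by integers.

(ii) Put $\beta(D)=w\,\delta(D)\,w^{-1}$. This is an
anti-automorphism of $\D$, and $\beta(\pi_1^x)=-\pi_1^x$ by
Proposition \ref{prop:sym}. So $\beta$ commutes with
$[\pi_1^x,\cdot]$. It multiplies a monomial $f$ by $\ii^{2\deg f}$,
and hence it acts on $E_f$ by that scalar. Thus
$\alpha=\bq^{-1}\beta\bq$ is an anti-automorphism for $\circ$.

Comparing components in
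$\alpha(\phi\circ\psi)=\alpha(\psi)\circ\alpha(\phi)$ gives
$C_p(\phi,\psi)=(-1)^pC_p(\psi,\phi)$. Then \eqref{eq:symb} gives
$C_0(\phi,\psi)=\phi\psi$ and $2C_1(\phi,\psi)=\{\phi,\psi\}$.

(iii) Let $\phi\in\R^j$ and $\psi\in\R^k$. If $j\ne k$, then
$\Q(\phi,\psi)=0$ by (i). If $j=k$, then
$\Q(\phi,\psi)=C_{2j}(\phi,\psi)=(-1)^{2j}\Q(\psi,\phi)$ by (ii).
So $\T$ is a supertrace and $\Q$ is supersymmetric.

It follows that the left and right radicals of $\Q$ are graded and
equal. One is a right ideal for $\circ$ and the other is a left
ideal. They do not contain $1$, so they vanish by Theorem
\ref{thm:simple}.

(iv) The only candidate is $\phi\star\psi=\sum_pC_p(\phi,\psi)t^p$.
Its associativity is that of $\circ$, read one degree at a time, and
it is a star product by (ii). If $\phi=\phi^x$, then $C_p=0$ for
$p>2$ by (i), while $C_0$ and $C_2$ are symmetric. This gives strong
invariance.

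(v) By (i) and (ii), the formula holds with
$\Lambda^x=C_2(\phi^x,\cdot)$. Let $\psi\in\R^j$ and $\psi'\in\R^k$.
Both $\Q(\phi^x\psi,\psi')$ and $\Q(\psi,\Lambda^x\psi')$ vanish
unless $k=j+1$. In that case orthogonality and associativity give
\[
\Q(\phi^x\psi,\psi')=\Q(\psi\circ\phi^x,\psi')
=\Q(\psi,\phi^x\circ\psi')=\Q(\psi,\Lambda^x\psi').
\]
This completes the proof. \qed

\end{document}
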